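\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\newtheoremstyle{thm}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.\ ---}{.5em}{}
\newtheoremstyle{dfn}{\medskipamount}{\medskipamount}{\normalfont}{}{\scshape}{.\ ---}{.5em}{}
\theoremstyle{thm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{dfn}
\newtheorem{definition}[equation]{Definition}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}\noindent{\scshape\theequation\ #1.}\ ---\ }

\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}
\def\HH{\mathrm{H}}\def\RR{\mathrm{R}}
\def\cO{\mathscr{O}}\def\cP{\mathscr{P}}\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}
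\def\cH{\mathscr{H}}\def\cS{\mathscr{S}}\def\cA{\mathscr{A}}\def\cD{\mathscr{D}}
\def\cM{\mathscr{M}}\def\cN{\mathscr{N}}
\def\hA{\hat{A}}\def\An{A^{\natural}}\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\db{\bar{\partial}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\noindent\textsc{\Large A Kuga--Satake construction by curves and the
Mumford--Tate conjecture for surfaces with $p_g=q=2$}

\medskip
\hfill Claude. Autonomous unpublished manuscript

\section{Introduction}

This article proves the theorem below. Its hypothesis is discussed
in~\S\ref{scope}, earlier work in~\S\ref{earlier}, and the plan of the
argument in~\S\ref{outline}.

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface over a finitely generated field
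$K\subset\CC$, with $p_g=q=2$ and with surjective Albanese map.
Assume that $X_\CC$ satisfies one of the following conditions.
\begin{itemize}
\item[\textup{(A)}] For every $\alpha\in\Pic^0(X_\CC)$ with
 $\alpha^{\otimes2}$ non-trivial, the space
 $\HH^0(X_\CC,\Omega^1\otimes\alpha)$ is spanned by forms $\eta$ such that
 $\eta\wedge\theta=0$ for some non-zero $\theta\in\HH^0(X_\CC,\Omega^1)$,
 depending on~$\eta$.
\item[\textup{(B)}] Some involution of $X_\CC$ acts as $-1$ on
 $\HH^0(X_\CC,\Omega^1)$.
\end{itemize}
Then:
\begin{enumerate}
\item The Chow motive of $X_\CC$ is a direct summand of a sum of Tate twists of
 motives of products of two curves. In particular it is finite-dimensional
 in the sense of Kimura.
\item The Mumford--Tate conjecture holds for $X$ in every degree. It also holds
 for every product whose factors are surfaces of this kind, K3~surfaces, or
 abelian varieties that satisfy the conjecture.
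\item The Tate conjecture holds for $X$.
\end{enumerate}
\end{theorem}

\para{The Mumford--Tate conjecture}
Two algebraic groups act on the cohomology of a smooth projective variety
over~$K$. One is the Mumford--Tate group of its Betti cohomology. The other is
the identity component of the Zariski closure of the Galois group acting on its
$\ell$-adic cohomology. The conjecture asserts that the comparison isomorphism
carries the first group, with scalars extended to~$\QQ_\ell$, onto the second.
Its truth is unaffected by a finitely generated extension of~$K$
(proposition~1.3 of~\cite{Mo}).

\para{What is and what is not proved}\label{scope}
Condition~(A) holds if $\HH^1(X_\CC,\alpha)=0$ for all non-trivial~$\alpha$.
The Fourier--Mukai transform of the Tschirnhaus sheaf of the Albanese map is then
a line bundle, which is the starting point of the constructions
in~\cite{CH,PP,AC}. Condition~(A) also allows arbitrary cohomology at
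points of order two, and twisted forms pulled back along irrational pencils.
The proof uses no classification, and it applies to rigid surfaces.

We have not been able to remove the hypothesis. So the theorem falls short of
treating all surfaces with $p_g=q=2$: a surface that escapes it has no
involution as in~(B), and carries a non-zero twisted one-form for some $\alpha$
with $\alpha^{\otimes 2}$ non-trivial. Nor does the theorem give a new case of
the conjecture for abelian varieties. The surjectivity of the Albanese map, on
the other hand, is harmless. A surface of general type with $p_g=q=2$ whose
Albanese image is a curve is isotrivially fibred, hence dominated by a product
of curves (see~\cite{Pe}).

\para{Earlier work}\label{earlier}
The conjecture for K3~surfaces is due to Tankeev and Andr\'e~\cite{Ta,An2}.
Commelin proved it in degree two for the product of an abelian surface and a
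K3~surface~\cite{Co1}, and later showed that it is stable under direct sums of
abelian motives~\cite{Co2}.

Surfaces with $p_g=q=2$ are the natural place to apply~\cite{Co1}. Up to
algebraic classes, the Hodge structure $\HH^2(X)$ is that of the product of the
Albanese surface and a K3~surface, the \emph{K3~partner} of Commelin and
Penegini~\cite{CP}. The difficulty is that nothing links the Galois
representations of $X$ and of its partner. In~\cite{CP} this is overcome for
those connected components of the moduli space that contain a product-quotient
surface or a mixed surface; that paper is the closest predecessor of ours.
Moonen's theorem~\cite{Mo} needs a family with $h^{2,0}=1$ and varying periods.
The algebraicity of the Kuga--Satake correspondence announced in~\cite{OAI}
concerns K3~surfaces themselves, and is not used here. A model for the first
assertion of theorem~\ref{main} is Paranjape's description~\cite{Pa} of double
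planes branched along six lines as quotients of products of curves.

\para{Outline of the proof}\label{outline}
Let $A$ be the Albanese surface. The field $\CC(X)$ is a differential module
over~$\CC(A)$, and it suffices to show that each simple summand occurs in the
function field of a product of two curves that maps to $A$ by addition. For all
summands but one this is elementary (sections~\ref{secloc} and~\ref{secFM}).
Call the remaining summand~$W$.

The cohomology of~$W$, twisted by line bundles with connection, forms a vector
bundle $\cH$ whose Hodge numbers are $(1,n-2,1)$. In section~\ref{secsym} we
show that $W$ is invariant under~$-1$, just as all second order theta functions
are even. The reason is that the extreme Hodge pieces of $\cH$ have rank one,
and that interchanging the factors acts trivially on the square of a line
bundle. Condition~(A) is used only here.

The symmetry makes $\cH$ an orthogonal bundle. In section~\ref{secspin} we
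perform the Kuga--Satake construction on it: we form its spinor bundle. In
section~\ref{secmain} we transform the spinor bundle back into a $\cD$-module
on~$A$. Since the spinor bundle has only two Hodge weights, this $\cD$-module is
supported on a curve. Since $\cH$ lies in the square of the spinor bundle, $W$
lies, up to an isogeny, in the convolution square of that $\cD$-module.

The use of convolution as a tensor product follows Kr\"amer and
Weissauer~\cite{KW}; Kr\"amer~\cite{Kr} realises isogenies of the resulting
groups on the level of characteristic cycles. The rank one transform comes
from Chen and Hacon~\cite{CH}, the local model of lemma~\ref{linear} from Green and
Lazarsfeld~\cite{GL}, and the family of $\lambda$-connections from
Schnell~\cite{Sch}.

\para{Notation and terminology}
Until~\S\ref{proofmain} we work over~$\CC$. Throughout, $A$ is an abelian
surface, $\hA$ is its dual, $F=\CC(A)$, and $V=\HH^0(A,\Omega^1)$. We write
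$\iota$ for multiplication by~$-1$ on $A$ or~$\hA$, and $m$ for addition. Unless
another connection is named, $\alpha\in\hA$ carries its flat unitary connection.
The normalised Poincar\'e bundle is~$\cP$, and
$\Phi\colon\Db(A)\to\Db(\hA)$ is Mukai's equivalence~\cite{Mu} of bounded
derived categories of coherent sheaves. Tensor products of complexes are
derived. A \emph{differential module} over a function field is a vector space
with an integrable connection. Chow motives have rational coefficients.

\section{Some remarks on finite covers of abelian surfaces}\label{secloc}

\para{Notation}\label{setup}
Let $b\colon Y\to A$ be a surjective morphism from a smooth projective surface,
and let $\Gamma$ be a finite group of automorphisms of $Y$ over $A$ with
$\CC(Y)^\Gamma=F$. Let $\rho$ be an irreducible complex representation
of~$\Gamma$. If $\Gamma$ acts on a vector space, sheaf or complex~$Z$, put
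$Z_\rho=(Z\otimes\rho)^\Gamma$. Then $W=\CC(Y)_\rho$ is a simple differential
module over~$F$, and it determines~$\rho$. Every finite extension of $F$ is a
direct sum of modules of this form. For $\alpha\in\hA$ put
\[
 H^{i,j}(\rho,\alpha)=\HH^j(Y,\Omega^i\otimes b^*\alpha)_\rho,
 \qquad H^k(\rho,\alpha)=\bigoplus_{i+j=k}H^{i,j}(\rho,\alpha).
\]
We represent classes by harmonic forms. Complex conjugation exchanges
$H^{i,j}(\rho,\alpha)$ and $H^{j,i}(\rho^\vee,\alpha^{-1})$. Hence the spaces
with $i=0$ or $j=0$ depend only on $W$ and~$\alpha$, and not on~$Y$. So do
\[
 \chi(W)=\sum_j(-1)^j\dim H^{0,j}(\rho,\alpha)
 \quad\text{and}\quad
 J(W)=\{\alpha\in\hA\mid H^1(\rho,\alpha)\ne0\}.
\]
The number $\chi(W)$ does not depend on~$\alpha$.

\begin{definition}
The module $W$ is \emph{degenerate} if there are $\alpha\in\hA$, a non-zero
$\theta\in V$, and a non-zero rational section $f$ of $W\otimes\alpha$ or of
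$W^\vee\otimes\alpha$ with $\nabla f\wedge\theta=0$.

It \emph{comes from curves} if there are smooth projective curves $C_1,C_2$ with
morphisms to~$A$, whose sum $C_1\times C_2\to A$ is surjective, such that $W$ is
isomorphic to a submodule of $\CC(C_1\times C_2)$.
\end{definition}

\begin{lemma}\label{degenerate}
If $W$ is degenerate, then it comes from curves.
\end{lemma}
\begin{proof}
By adjunction it suffices to find $C_1\times C_2\to A$ as above such that the
pull-back of $W$ is trivial. This property is preserved by duality, so assume
that $f$ is a section of $W\otimes\alpha$. Let $U\subset A$ be a dense open
subset over which $b$ is finite \'etale and $f$ is regular. On~$U$ the norm $|f|$
is locally constant along the leaves of the foliation defined by~$\theta$.

Suppose first that these leaves are not algebraic. Every curve in $A\setminus U$
is then transversal to them at its general point, so $|f|$ is bounded near such
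a point. Therefore $f$ is regular on the normalisation of $A$ in $\CC(Y)$, and
hence on~$Y$. A holomorphic section of a flat unitary bundle on $Y$ is
horizontal. So $\alpha$ is torsion and $W$ is the generic fibre of~$\alpha^{-1}$.
Take two curves whose sum is~$A$, and compose with multiplication by the order
of~$\alpha$.

Otherwise the leaves are the cosets of an elliptic curve~$E$. After shrinking
$U$, the map from $U$ to its image in $A/E$ is a topological fibration. The
fundamental group of a fibre has normal image in $\pi_1(U)$, and it has non-zero
invariants in the irreducible local system defined by $W\otimes\alpha$. So it
acts trivially there. Since $W$ has finite monodromy, $\alpha|_E$ is torsion. Let
$C_1=E$, mapped to $A$ by multiplication by the order of~$\alpha|_E$, and let
$C_2$ be a curve in $A$ that dominates~$A/E$. The pull-back of $W$ to
$C_1\times C_2$ is trivial on the general curve $C_1\times\{c\}$. It therefore
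becomes trivial after replacing $C_2$ by a finite cover.
\end{proof}

\begin{lemma}\label{injective}
Assume that $W$ is not degenerate, and let $\alpha\in\hA$. Then
$H^0(\rho,\alpha)=H^4(\rho,\alpha)=0$. For every non-zero
$(x,\theta)\in\overline{V}\oplus V$, cup product with $x+\theta$ is injective
on $H^1(\rho,\alpha)$, and maps $H^2(\rho,\alpha)$ onto $H^3(\rho,\alpha)$.
\end{lemma}
\begin{proof}
By Poincar\'e duality it suffices to treat $H^0$ and~$H^1$. A non-zero element of
$H^0$ would be a horizontal section of $W\otimes\alpha$. Next, let $\eta$ be a
holomorphic one-form with coefficients in $\rho\otimes\alpha$ or its dual, and
suppose that $\theta\wedge\eta=0$ with $\theta\ne0$. Then $\eta=f\theta$ with $f$
rational. Since $\eta$ is closed, $\nabla f\wedge\theta=0$. Hence $\eta=0$.

Now suppose that $x+\theta$ kills the class of $\eta+\bar\eta'$, with $\eta$ and
$\eta'$ holomorphic. After conjugating we may assume that $\theta\ne0$. The
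component of type $(2,0)$ gives $\eta=0$. The component of type $(1,1)$ then
says that $\theta\wedge\bar\eta'$ is exact. Pairing it with
$\bar\theta\wedge\eta'$ shows that $\theta\wedge\eta'$ has $L^2$-norm zero. So
$\eta'=0$.
\end{proof}

\section{Several results on Fourier--Mukai transforms}\label{secFM}

\para{Line bundles with $\lambda$-connection}
For $\lambda\in\CC$, a $\lambda$-connection on $\alpha\in\hA$ is a linear map
$\nabla\colon\alpha\to\Omega^1\otimes\alpha$ with
$\nabla(hs)=\lambda\,dh\otimes s+h\nabla s$. The pairs $(\lambda,\nabla)$ form a
vector bundle of rank three on~$\hA$; see~\cite{Sch}. Let
$\pi\colon P\to\hA$ be the $\PP^2$-bundle of lines in it. Then $\lambda$ is a
section of $\cO_P(1)$. Its zero locus is $D=\hA\times\PP(V)$, and the complement
$\An=P\setminus D$ is the moduli space of line bundles with connection on~$A$.

In the situation of~\S\ref{setup}, the universal $\lambda$-connection gives a
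complex
\[
 \cP(-1)\longrightarrow\Omega^1_Y\otimes\cP\longrightarrow\Omega^2_Y\otimes\cP(1)
\]
on $Y\times P$, with $\cO_P$-linear differentials. We place it in degrees
$-2,-1,0$, take the derived direct image on~$P$, and apply $(\ )_\rho$. The result
is a perfect complex $\cH$ whose formation commutes with base change. We also put
\[
 \cG=(\RR b_*\cO_Y)_\rho\in\Db(A),\qquad \cF=\Phi(\cG)[2]\in\Db(\hA).
\]

\begin{lemma}\label{linear}
Let $\alpha\in\hA$, and let $R$ be the completed local ring of $\hA$ at~$\alpha$.
Let $x$ and $\theta$ denote the universal elements of $\overline{V}$ and~$V$.
Then $R=\CC[[x_1,x_2]]$ and $P_R=\operatorname{Proj}R[\theta_1,\theta_2,\lambda]$,
in such a way that $\cH_R$ is isomorphic to the complex
\[
 \Bigl(\,\bigoplus_{i,j}H^{i,j}(\rho,\alpha)\otimes\cO(i-1),\ \ x+\theta\Bigr),
\]
with $H^{i,j}$ in degree $i+j-2$. Likewise $\Phi(\cG)_R$ is represented by the
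subcomplex $(H^{0,\bullet}(\rho,\alpha)\otimes R,\ x)$ of its Dolbeault complex.
\end{lemma}
\begin{proof}
Work modulo a power of the maximal ideal $\mathfrak m$ of~$R$. The Poincar\'e
bundle is the $C^\infty$ bundle underlying~$\alpha$, with holomorphic structure
$\db+x$, and its $\lambda$-connections are the operators $\lambda\partial+\theta$.
This gives the coordinates. The complex $\cH$ is computed by smooth forms on~$Y$,
with differential $\db+x+\lambda\partial+\theta$.

The forms $x$ and $\theta$ are $\partial$-closed. So $\ker\partial$ is a
subcomplex, and $\ker\partial/\operatorname{im}\partial$ is a quotient complex
of it. By Hodge theory this quotient is the displayed complex. Filter all three
complexes by the sum of $i$ and the $\mathfrak m$-adic order. On the graded
pieces the differential is~$\db$, and the inclusion and the projection are
quasi-isomorphisms by the $\partial\db$-lemma. These maps are compatible as the
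power of $\mathfrak m$ grows, and the theorem on formal functions gives an
isomorphism over~$R$. For the last assertion, note that the product of $x$ with
an antiholomorphic form is antiholomorphic.
\end{proof}

The differential in lemma~\ref{linear} does not involve~$\lambda$; this will
matter in lemma~\ref{extension}. Let $y_\alpha\in\An$ be the point $x=\theta=0$,
that is, $\alpha$ with its unitary connection.

\begin{corollary}\label{bundle}
We have $\chi(W)\ge0$. If $W$ is not degenerate, then:
\begin{enumerate}
\item the set $J=J(W)$ is finite, and $\cH$ is a vector bundle in degree zero
 outside the points $y_\alpha$ with $\alpha\in J$;
\item $\cF$ is a torsion-free sheaf of rank $\chi(W)\ge1$, locally free
 outside~$J$.
\end{enumerate}
\end{corollary}
\begin{proof}
Near a general $\alpha$ the dimensions of the spaces $H^{0,j}$ are constant, so
the differential of $H^{0,\bullet}(\rho,\alpha)\otimes R$ vanishes. A form of
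type $(0,0)$ or $(0,1)$ killed by all $x\in\overline{V}$ is zero, because $b$ is
generically \'etale. Hence $\chi(W)=\dim H^{0,2}(\rho,\alpha)\geq 0$.

Assume that $W$ is not degenerate. By lemmas~\ref{injective} and~\ref{linear},
the closed set where $\cH$ is not a vector bundle in degree zero meets $P_R$ at
most in~$y_\alpha$, and it contains $y_\alpha$ exactly when $\alpha\in J$. This
proves the first claim. Similarly $\cF_R$ is the cokernel of a map
$H^{0,1}\otimes R\to H^{0,2}\otimes R$ that is injective on all fibres except the
closed one. So $\cF$ is a sheaf of homological dimension at most one, locally
free outside~$J$. It is therefore torsion-free. It is not zero, since $\Phi$ is an
equivalence.
\end{proof}

\begin{definition}
Suppose that $\rho$ preserves a non-degenerate symmetric bilinear form, and
let $\langle\ ,\ \rangle$ be the induced form on~$W$. We then call $W$
\emph{orthogonal}. A \emph{symmetry} of $W$ is an involution $\sigma$ of $W$ that
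is semilinear over $\iota^*\colon F\to F$, is compatible with the connection, and
satisfies $\langle\sigma f,\sigma g\rangle=\iota^*\langle f,g\rangle$.
\end{definition}

\begin{lemma}\label{unique}
Let $X$ be a complex surface with $p_g=q=2$ and surjective Albanese map
$X\to A$. Counted with multiplicity, at most one simple summand $W$ of $\CC(X)$
is not degenerate. If there is one, it is orthogonal and $\chi(W)=1$. Under
condition~\textup{(A)} we have $J(W)\subset\hA[2]$. Under condition~\textup{(B)}
the module $W$ has a symmetry, for a suitable origin of~$A$.
\end{lemma}
\begin{proof}
Let $Y$ be an equivariant smooth model of a Galois closure of $\CC(X)/F$, and let
$\Gamma_X\subset\Gamma$ be the subgroup fixing $\CC(X)$. Then
\[
 1=\chi(\cO_X)=\sum_\rho\chi(\CC(Y)_\rho)\cdot\dim(\rho^\vee)^{\Gamma_X}.
\]
Corollary~\ref{bundle} gives the uniqueness of $W$ and the equality $\chi(W)=1$.
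The trace form makes $\CC(X)$ self-dual, and duals of degenerate modules are
degenerate. So the trace form is non-degenerate on~$W$.

The equation $\eta\wedge\theta=0$ is inherited by the $\Gamma$-isotypic
components of the pull-back of $\eta$ to~$Y$. Hence~(A) and
lemma~\ref{injective} give $H^{1,0}(\rho,\alpha)=0$ for $\alpha\notin\hA[2]$, and
conjugation gives the same for $H^{0,1}$. Under~(B), choose the origin so that
the involution covers~$\iota$. It acts on $\CC(X)$ compatibly with the connection
and the trace form, and it preserves $W$ by uniqueness.
\end{proof}

\section{Symmetry of the Albanese cover}\label{secsym}

\begin{proposition}\label{symmetry}
Assume that $W$ is orthogonal and not degenerate, that $\chi(W)=1$, and that
$J(W)\subset\hA[2]$. Then $W$ has a symmetry, for a suitable origin of~$A$.
\end{proposition}
\begin{proof}
\emph{Step 1: an involution of $W$.}
By corollary~\ref{bundle} we have $\cF=L\otimes I$, where $L$ is a line bundle
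and $I$ is the ideal of a finite subscheme supported in $J=J(W)$. Translating $b$
multiplies $L$ by an arbitrary element of $\Pic^0(\hA)$. So we may assume that
$\iota^*L\cong L$.

Each $\alpha\in J$ is fixed by~$\iota$, which acts on the completed local
ring~$R$ by $x\mapsto-x$. Write $C_\pm=(H^{0,\bullet}(\rho,\alpha)\otimes R,\pm x)$.
These complexes live in degrees $1$ and~$2$, and they represent $\Phi(\cG)_R$ and
$(\iota^*\Phi(\cG))_R$. There is an isomorphism $\varepsilon\colon C_+\to C_-$
that is the identity in degree~$1$ and $-1$ in degree~$2$. Isomorphic ideals of
finite colength in $R$ are equal, so $\iota^*I=I$.

Hence there is an isomorphism $\varphi\colon\iota^*\cG\to\cG$. Since
$\End(\cG)=\End(\cF)=\CC$, we can scale it so that
$\varphi\circ\iota^*\varphi=1$. The generic fibre of $\cG$ is~$W$, and
$\sigma f=\varphi(\iota^*f)$ is a semilinear involution of~$W$. It remains to
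show that $\sigma$ preserves the form and the connection.

\emph{Step 2: a pairing that records the form and the connection.}
Let $S\subset A$ be the first infinitesimal neighbourhood of the origin, and put
$\delta(u,v)=v-u$. Then $\delta^*\cO_S$ is the structure sheaf of the first
neighbourhood of the diagonal in $A\times A$. Identify it with
$\cO_A\oplus\Omega^1_A$ by $h\otimes h'\mapsto(hh',h\,dh')$.

Represent $\cG$ by $(b_*\cA_Y^{0,\bullet})_\rho$, where $\cA_Y^{0,\bullet}$ is
the Dolbeault complex, and resolve $\cO_A\oplus\Omega^1_A$ by currents. Let
$\partial\colon\cA_Y^{0,\bullet}\to\cA_Y^{0,\bullet}\otimes\Omega^1_Y$ be the map
of complexes that extends $d\colon\cO_Y\to\Omega^1_Y$. The formula
\[
 (f,g)\longmapsto\bigl(b_*\langle f\wedge g\rangle,\ b_*\langle f\wedge\partial g\rangle\bigr),
\]
in which $b_*$ is the push-forward of currents, is compatible with~$\db$. By the
Leibniz rule it is linear for both $\cO_A$-module structures on $\delta^*\cO_S$.
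By \textsc{gaga} it defines a morphism
$\kappa\colon\cG\boxtimes\cG\to\delta^*\cO_S$ in $\Db(A\times A)$. At the generic
point of the diagonal, $\kappa(f\boxtimes g)$ is $|\Gamma|$ times the first order
jet of the function $(u,v)\mapsto\langle f(u),g(v)\rangle$, where nearby fibres
are identified by parallel transport. Since $\delta\circ(\iota\times1)=m$, we
obtain
\[
 \kappa'=(\iota\times1)^*\kappa\circ(\varphi^{-1}\boxtimes1)\colon\
 \cG\boxtimes\cG\longrightarrow m^*\cO_S.
\]

\emph{Step 3: $\kappa'$ is invariant under interchanging the two factors.}
Duality for the smooth morphism~$m$, followed by~$\Phi$, gives
\[
 \Hom(\cG\boxtimes\cG,m^*\cO_S)
 =\Hom(\RR m_*(\cG\boxtimes\cG),\cO_S[-2])
 =\Hom(\Phi(\cG)\otimes\Phi(\cG),\Phi(\cO_S)[-2]).
\]
The interchange of the factors acts trivially on the relative canonical bundle
of~$m$, because $\dim A=2$. So on the right it corresponds to the commutativity
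constraint of the tensor product. Let $\hat\kappa$ be the image of~$\kappa'$. We
must show that $\hat\kappa$ vanishes on the anti-invariant summand of
$\Phi(\cG)\otimes\Phi(\cG)$. Outside~$J$, the complex $\Phi(\cG)$ is a line bundle
in degree two. That summand is therefore supported on the finite set~$J$, and we
may check the vanishing after completing at a point $\alpha\in J$.

The transform of $\kappa$ is obtained by twisting with
$\delta^*\cP=\cP^{-1}\boxtimes\cP$, taking cohomology, and applying the trace for
the fibres of~$\delta$. Over the Artinian quotients of~$R$, give $\cP$ the flat
connection with $\lambda=1$ and $\theta=0$. This connection trivialises
$\delta^*\cP$ on the first neighbourhood of the diagonal. In this trivialisation
the twist of $\kappa$ is given by the formula of step~2, now for forms $f$ and $g$
with coefficients in $\rho\otimes\alpha^{-1}$ and $\rho\otimes\alpha$.

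Restrict to harmonic forms, and use $\alpha^{-1}\cong\alpha$. We get a map from
$C_-\otimes C_+$, which lives in degrees $2,3,4$, to a module in degree~$2$. So it
is a bilinear map on $H^{0,1}(\rho,\alpha)$. For harmonic $g$ we have
$\partial g=0$. Hence its value on $(f,g)$ is a linear function of the two-form
$\langle f\wedge g\rangle$, and this is alternating in $f$ and~$g$.

Since $\End(C_+)=\End(I_R)=R$ in the derived category, the isomorphism
$C_+\to C_-$ induced by $\varphi^{-1}$ equals $\varepsilon$ times a unit of~$R$.
So $\hat\kappa_R$ is also given by an alternating map on the term of degree one
of~$C_+$. On that term the commutativity constraint is
$f\otimes g\mapsto-g\otimes f$. Thus $\hat\kappa_R$ is invariant, as required.

\emph{Step 4: conclusion.}
At the generic point of $m^{-1}(0)$, step~3 says that for all $f,g\in W$
\[
 \langle(\sigma f)(-u),\,g(u')\rangle=\langle(\sigma g)(-u'),\,f(u)\rangle
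\]
to first order in $u+u'$. Put $g=\sigma h$ and $u'=-v$. Then
$\langle(\sigma f)(-u),(\sigma h)(-v)\rangle=\langle f(u),h(v)\rangle$ to first
order in $v-u$. In other words,
\[
 \langle\sigma f,\sigma h\rangle=\iota^*\langle f,h\rangle,
 \qquad
 \langle\sigma f,\nabla\sigma h\rangle=\iota^*\langle f,\nabla h\rangle.
\]
So $\sigma$ is a symmetry.
\end{proof}

\section{Several results on spinor bundles}\label{secspin}

In this section $W$ is orthogonal and not degenerate, $\chi(W)=1$, and $W$ has a
symmetry~$\sigma$. We put no condition on $J(W)$.

\begin{lemma}\label{form}
For a suitable choice of~$Y$, the complex $\cH$ carries a perfect symmetric
pairing $\cH\otimes\cH\to\cO_P$.
\end{lemma}
\begin{proof}
We may take $\rho$ faithful, so that $\CC(Y)$ is the smallest extension of $F$
that trivialises~$W$. Since $\iota^*W\cong W$, this field is Galois over the
fixed field of $\iota^*$ in~$F$. Its Galois group $\tilde\Gamma$ contains
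$\Gamma$ with index two. Let $\tilde\Gamma$ act on $W\otimes_F\CC(Y)$, on the
first factor through $\{1,\sigma\}$. This action preserves the form and the space
$\rho$ of horizontal elements. So $\rho$ extends to an orthogonal representation
of~$\tilde\Gamma$. Choose $Y$ with a regular action of~$\tilde\Gamma$.

Let $\tau\in\tilde\Gamma\setminus\Gamma$. Pull-back by $\iota$ turns the universal
line bundle with $\lambda$-connection into its dual, and the resulting pairing of
rigidified line bundles is symmetric. So we can form
$(u,v)=\int_Y\langle u\cup\tau v\rangle$. This pairing is perfect, by Serre
duality on the terms of the complex. It is symmetric, because $\tau$ preserves
the integral, $\tau^2\in\Gamma$ acts trivially on~$\cH$, and the cup product is
symmetric in the middle degree of a surface.
\end{proof}

\begin{lemma}\label{isometric}
Let $R$ be a complete noetherian local $\CC$-algebra with residue field~$\CC$.
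Let $\mathscr E$ be a vector bundle on an $R$-scheme, such that $\End(\mathscr E)$
is finite over~$R$. Then any two non-degenerate symmetric forms on $\mathscr E$
are isometric.
\end{lemma}
\begin{proof}
The two forms differ by an automorphism $u$ that is self-adjoint for the first.
The ring $R[u]$ is a finite product of complete local rings with residue
field~$\CC$. So $u=w^2$ for some $w\in R[u]$. This $w$ is self-adjoint, and is
the required isometry.
\end{proof}

\para{Notation}\label{pullback}
For $N\ge1$, taking $N$-th tensor powers defines a finite \'etale map
$[N]\colon P\to P$. It is the base change of multiplication by $N$ on~$\hA$, and it
preserves $\cO(1)$ and~$D$. The complex $[N]^*\cH$ is obtained from the morphism
$Nb\colon Y\to A$ in the same way as $\cH$ is obtained from~$b$.

Let $\cH_0$ be $\cH$ or the orthogonal sum $\cH\oplus\cO_P$, whichever has even
rank. Put
\[
 \cH'=[4]^*\cH_0,\qquad J'=[4]^{-1}J(W),\qquad
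 P^\circ=P\setminus\{y_\alpha\mid\alpha\in J'\}.
\]
Then $\cH'$ is an orthogonal vector bundle on~$P^\circ$, and $D\subset P^\circ$.
Over the completion at any point of $\hA$ it has a description as in
lemma~\ref{linear}.

\begin{lemma}\label{spinor}
There is a vector bundle $\cS$ on $P^\circ$ with the following properties.
\begin{enumerate}
\item The Clifford algebra $\Cl(\cH')$ is isomorphic to $\mathscr{E}nd(\cS)$.
\item There is an $e$ such that for all $\alpha\notin J'$ the restriction of $\cS$
 to the plane $\pi^{-1}(\alpha)$ is $\cO(-1)^e\oplus\cO(-2)^e$.
\item $\cS^\vee\cong\cS(3)$.
\end{enumerate}
In particular $\cS\otimes\cS(3)\cong\bigoplus_k\bigwedge^k\cH'$.
\end{lemma}
\begin{proof}
Away from finitely many points, $\Cl(\cH_0)$ is an Azumaya algebra with an
anti-involution. By purity~\cite{Gr} its class lies in
$\Br(P)[2]=\Br(\hA)[2]$. This group is a quotient of $\HH^2(\hA,\mu_2)$, on which
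$[2]^*$ acts as multiplication by~$4$. So
$[2]^*\Cl(\cH_0)\cong\mathscr{E}nd(\cS_1)$ for a vector bundle~$\cS_1$. The
anti-involution shows that $\cS_1^\vee\cong\cS_1\otimes\mathscr L$, where
$\mathscr L\in\Pic(P)=\Pic(\hA)\oplus\ZZ$.

Consider a plane $\pi^{-1}(\alpha)$ with $\alpha^{\otimes 2}\notin J(W)$. By
lemma~\ref{linear}, and because $\chi(W)=\chi(W^\vee)=1$, the bundle
$[2]^*\cH_0$ restricts to $\cO(1)\oplus\cO^{2r}\oplus\cO(-1)$ on it. By
lemma~\ref{isometric} this is the hyperbolic bundle on $\cO(1)\oplus\cO^r$. Its
Clifford algebra is therefore the endomorphism algebra of
$\bigwedge^\bullet(\cO(1)\oplus\cO^r)=(\cO\oplus\cO(1))^e$, where $e=2^r$. A vector
bundle is determined by its endomorphism algebra up to a line bundle. So after
twisting $\cS_1$ by a power of $\cO(1)$, its restriction to all these planes is
$\cO(-1)^e\oplus\cO(-2)^e$.

Now $\mathscr L=\pi^*\mathscr L_0(3)$ for a line bundle $\mathscr L_0$ on~$\hA$.
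The bundle $[2]^*\mathscr L_0$ is algebraically equivalent to $\mathscr L_0^4$, so
it has a square root~$\mathscr L_1$. Take
$\cS=[2]^*\cS_1\otimes\pi^*\mathscr L_1$.
\end{proof}

The bundle $\cS$ has no cohomology on the planes over $\hA\setminus J'$. The next
lemma extends this vanishing over~$J'$.

\begin{lemma}\label{extension}
There is a complex $\tilde\cS\in\Db(P)$ that restricts to $\cS$ on $P^\circ$ and
satisfies $\RR\pi_*\tilde\cS=0$.
\end{lemma}
\begin{proof}
Let $\alpha\in J'$, put $y=y_\alpha$, and use the coordinates of
lemma~\ref{linear}. Let $Z\subset P_R$ be the section $\theta=0$, and let
$\varpi\colon P_R\setminus Z\to D_R=\PP^1_R$ be the projection that
forgets~$\lambda$. Since the differential in lemma~\ref{linear} does not
involve~$\lambda$, on $P_R\setminus Z$ we have $\cH'\cong\varpi^*(\cH'|_{D_R})$.
The endomorphism ring of this bundle is finite over~$R$, because $Z$ has
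codimension two in the regular projective $R$-scheme~$P_R$. By
lemma~\ref{isometric} we may take the isomorphism to be an isometry. So $\cS$ and
$\varpi^*(\cS|_{D_R})$ differ by a power of $\cO(1)$. Comparing degrees shows that
they are isomorphic.

On $D_R$ there is Beilinson's triangle~\cite{Be}
\[
 B_1\otimes\cO(-1)\longrightarrow\cS|_{D_R}\longrightarrow B_2\otimes\cO(-2)
 \xrightarrow{\ \beta\ }B_1\otimes\cO(-1)[1],
\]
where $B_1=\RR\Gamma(D_R,\cS(1))$ and $B_2=\RR\Gamma(D_R,\cS)[1]$. Here
$\beta=\beta_1\theta_1+\beta_2\theta_2$, with $\beta_i\in\Hom_R(B_2,B_1[1])$. The same
formula defines a morphism on~$P_R$. Let $C$ be its cone, shifted by~$[-1]$. Then
$\RR\pi_*C=0$, and $C$ restricts to $\varpi^*(\cS|_{D_R})\cong\cS$ outside~$Z$.
Over the punctured spectrum of~$R$, the complexes $B_1$ and $B_2$ are vector
bundles in degree zero, by lemma~\ref{spinor}. So $C$ is a vector bundle on
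$P_R\setminus\{y\}$, and the isomorphism with $\cS$ extends over
$Z\setminus\{y\}$, which has codimension two.

It remains to glue. Let $\bar\cS$ be a coherent extension of $\cS$ to~$P$. The
category $\Db(P_R\setminus\{y\})$ is the quotient of $\Db(P_R)$ by the complexes
supported at~$y$. So there are morphisms $\bar\cS_R\leftarrow C'\to C$ whose cones
$Q$ and $Q'$ are supported at~$y$. Thus $C'[1]$ is the cone of a morphism
$\bar\cS_R\to Q$, and $C$ is the cone of a morphism $Q'[-1]\to C'$. Complexes
supported at $y$ are the same on $P$ and on~$P_R$, and morphisms to or from them
are unchanged by base change to~$R$. We can therefore form the same two cones
on~$P$. Doing this for each $\alpha\in J'$ gives~$\tilde\cS$. The coherent complex
$\RR\pi_*\tilde\cS$ vanishes outside~$J'$, and its completions at the points of
$J'$ vanish.
\end{proof}

\begin{lemma}\label{infinity}
There is a closed subset $\Sigma\subset A$ of dimension at most one that contains
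the support of $\Phi^{-1}\RR\pi_*(\cS(k)|_D)$ for every $k\in\ZZ$.
\end{lemma}
\begin{proof}
Fix a non-zero $\theta\in V$, and let $\cH'_\theta$ and $\cS_\theta$ be the
restrictions to $\hA\times\{\theta\}\subset D$. Let $E\subset A$ be the elliptic
curve on which $\theta$ vanishes, if there is one, and put $E=0$ otherwise. The
Koszul complex $(\Omega_Y^\bullet,\theta\wedge{})$ is exact outside the zero locus
of the pull-back of~$\theta$. A curve in $A$ on which $\theta$ restricts to zero is
a coset of~$E$. So $\cH'_\theta=\Phi(K_\theta)$ for a complex $K_\theta$ supported on
finitely many cosets of~$E$.

Let $B=\Pic^0(A/E)\subset\hA$. The restriction of $\cH'_\theta$ to a coset
$\gamma+B$ is the Fourier--Mukai transform of the direct image of
$K_\theta\otimes\gamma$ on~$A/E$, which has finite support. It is therefore a
successive extension of line bundles from a finite subset of $\Pic^0(B)=A/E$ that
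does not depend on~$\gamma$. By lemma~\ref{spinor} the same holds for
$\cS_\theta\otimes\cS_\theta$, with some finite set $T\subset A/E$.

It follows that $\cS_\theta|_{\gamma+B}$ is nef. Being self-dual, it is numerically
flat. By theorem~1.18 of~\cite{DPS} it is a successive extension of flat unitary
bundles, hence of elements of $\Pic^0(B)$. The squares of these elements lie
in~$T$. Let $\cP_a$ be the line bundle on $\hA$ given by $a\in A$. Unless $-2a$
maps into~$T$, the bundle $\cS_\theta\otimes\cP_a$ has no cohomology on any coset
of~$B$, and so none on~$\hA$. Hence $\Phi^{-1}(\cS_\theta)$ is supported on finitely
many cosets of~$E$.

Now apply $\Phi^{-1}$ to $\cS|_D$ relatively over $\PP(V)$. The support of the
result is a closed subset of $A\times\PP(V)$. Its fibres over $\PP(V)$ have
dimension at most one, and all but countably many are finite. So it has dimension
at most one. Let $\Sigma$ be its image in~$A$.
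\end{proof}

\section{The main theorem: curves, motives and the Mumford--Tate conjecture}
\label{secmain}

\para{The transform of Laumon and Rothstein}\label{LR}
For a complex $\cM$ of $\cD_A$-modules, let $\FM(\cM)$ be the direct image on
$\An$ of the de Rham complex of $\cM$ twisted by the universal line bundle with
connection. The de Rham complex is placed in degrees $-2,-1,0$. We use the
following facts~\cite{La,Ro}; see also~\cite{Sch}.
\begin{itemize}
\item $\FM$ is an equivalence between the bounded derived category of coherent
 $\cD_A$-modules and $\Db(\An)$.
\item It takes the convolution $\cM*\cN=m_+(\cM\boxtimes\cN)$ to
 $\FM(\cM)\otimes\FM(\cN)$.
\item It takes line bundles with connection to shifts of skyscraper sheaves.
\item The complex of $\cO_A$-modules underlying $\FM^{-1}(G)$ is
 $\Phi^{-1}\RR\pi_*G$, up to a shift and $\iota^*$.
\end{itemize}

\begin{proposition}\label{curves}
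Assume that $W$ is orthogonal and not degenerate, that $\chi(W)=1$, and that $W$
has a symmetry. Then $W$ comes from curves.
\end{proposition}
\begin{proof}
\emph{Step 1: a $\cD$-module supported on a curve.}
Use the objects of section~\ref{secspin}, and enlarge $\Sigma$ so that it is
stable under~$\iota$. Put $\cN=\FM^{-1}(\tilde\cS|_{\An})$. We have
\[
 \RR\pi_*(\tilde\cS|_{\An})=\varinjlim_{k\ge0}\RR\pi_*(\tilde\cS(k)),
\]
where the transition maps are multiplication by~$\lambda$. The term with $k=0$
vanishes by lemma~\ref{extension}. The cones of the transition maps are the
complexes $\RR\pi_*(\cS(k)|_D)$. By lemma~\ref{infinity} and~\S\ref{LR}, the
cohomology sheaves of $\cN$ are supported on~$\Sigma$.

\emph{Step 2: its convolution square.}
Let $\cM$ be the holonomic complex $((4b)_+\cO_Y)_\rho$, with the delta module at
the origin added if $\cO_P$ was added in~\S\ref{pullback}. Then
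$\FM(\cM)=\cH'|_{\An}$. The generic fibre of $\cM$ is the semisimple module
$[4]_*W$, in degree zero. Let $W'$ be one of its simple summands. By adjunction $W$
is a summand of $[4]^*W'$.

Call a differential module over $F$ \emph{negligible} if it has finite length and
its simple factors are generic fibres of line bundles with connection on~$A$. The
module $W'$ is not negligible, since $W$ is not degenerate. Send
$G\in\Db(\An)$ to the generic fibre of the zeroth cohomology sheaf of
$\FM^{-1}(G)$, viewed in the quotient of the category of differential modules by the
negligible ones. This is a cohomological functor, and it kills complexes with
finite support. So it factors through $\Db(\An\cap P^\circ)$.

On $\An\cap P^\circ$, lemma~\ref{spinor} shows that $\cH'$ is a direct summand of
$\cS\otimes\cS$, and that $\cS\otimes\cS$ is a direct summand of a finite sum of
tensor powers of~$\cH'$. Let $N$ be the generic fibre of the zeroth cohomology
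sheaf of $\cN*\cN$. Convolution powers of $\cM$ are holonomic. We conclude that
$N$ is finite-dimensional, and that $W'$ is one of its simple factors.

\emph{Step 3: finite monodromy.}
For a curve $C\subset\Sigma$, Kashiwara's equivalence turns the $i$-th
cohomology sheaf of~$\cN$, near the generic point of~$C$, into a differential module
$N_C^i$ over $\CC(C)$. The fibre of $m\colon\Sigma\times\Sigma\to A$ over the
generic point consists of the generic points of the surfaces $C\times C'$ with
$C+C'=A$, and $m$ is \'etale there. Therefore
\[
 N=\bigoplus_{C+C'=A}\ \bigoplus_{i}\ m_*\bigl(N_C^i\boxtimes N_{C'}^{-i}\bigr).
\]
In a non-zero term both factors are finite-dimensional. So there are $C$ and $C'$,
and simple finite-dimensional modules $N_1$ over $\CC(C)$ and $N_2$ over
$\CC(C')$, such that $W'$ is a simple factor of $m_*(N_1\boxtimes N_2)$.

Let $F'/F$ be a finite Galois extension that contains $\CC(C\times C')$ and
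trivialises~$W'$. Over~$F'$, the module $m_*(N_1\boxtimes N_2)$ is the sum of the
conjugates of $N_1\boxtimes N_2$. These are semisimple, since semisimplicity is
preserved by external products and by finite field extensions. So
$N_1\boxtimes N_2$ has a non-zero algebraic horizontal section. Restricting it to
$C\times\{c'\}$ for general~$c'$, we find a non-zero algebraic horizontal section
of~$N_1$. Since $N_1$ is simple, it is a submodule of $\CC(C_1)$ for a finite cover
$C_1$ of~$C$. In the same way $N_2\subset\CC(C_2)$. Hence $W'$ is a summand of
$\CC(C_1\times C_2)$.

Finally, let $c_i\colon C_i'\to A$ be a component of the base change of
$C_i\to A$ along~$[4]$. Every component of the base change of
$C_1\times C_2\to A$ along $[4]$ is dominated, over~$A$, by $C_1'\times C_2'$ with
the map $c_1+c_2+t$ for some $t\in A[4]$. Since $W$ is a summand of $[4]^*W'$, it
comes from curves.
\end{proof}

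\begin{lemma}\label{motive}
Let $X\to A$ be a surjective morphism from a smooth projective surface. Assume that
every simple summand of $\CC(X)$ comes from curves. Then the Chow motive of $X$ is
a direct summand of a sum of Tate twists of motives of products of two curves.
\end{lemma}
\begin{proof}
We use the results of Kahn, Murre and Pedrini~\cite{KMP}. The motive of a surface
$Z$ is the sum of a transcendental part $t_2(Z)$ and of summands of Tate twists of
motives of curves. Morphisms $t_2(Z)\to t_2(Z')$ are correspondences modulo those
that do not dominate both factors. In particular dominant rational maps act
functorially on~$t_2$. If $Z\dashrightarrow Z'$ is generically Galois with
group~$G'$, then pull-back and push-forward identify $t_2(Z')$ with $t_2(Z)^{G'}$.

Choose products of curves $Z_1,\dots,Z_s$ over $A$ whose function fields together
contain all simple summands of $\CC(X)$. Let $Z$ be a smooth model of a Galois
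extension of $F$ that contains $\CC(X)$ and all $\CC(Z_i)$. Let $G$ be its Galois
group, and let $G_X$ and $G_i$ be the subgroups fixing these fields. Every
irreducible constituent of $\CC[G/G_X]$ occurs in some $\CC[G/G_i]$. So
$\QQ[G/G_X]$ is a direct summand of a power of $\bigoplus_i\QQ[G/G_i]$. Tensor with
$t_2(Z)$ and take $G$-invariants. This shows that $t_2(X)$ is a direct summand of a
power of $\bigoplus_i t_2(Z_i)$.
\end{proof}

\para{Proof of theorem~\ref{main}}\label{proofmain}
Let $A$ be the Albanese surface of~$X_\CC$. The degenerate summands of $\CC(X)$
come from curves, by lemma~\ref{degenerate}. By lemma~\ref{unique} there is at most
one other summand~$W$, and it is orthogonal with $\chi(W)=1$. It has a symmetry: by
proposition~\ref{symmetry} under condition~(A), and by lemma~\ref{unique} under
condition~(B). By proposition~\ref{curves} it comes from curves; this property does
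not depend on the origin of~$A$. Lemma~\ref{motive} now gives the first assertion,
and finite-dimensionality follows from~\cite{Ki}.

In particular the motive of $X_\CC$ in the sense of Andr\'e~\cite{An1} is abelian.
Let $M$ be the orthogonal complement in $\HH^2(X_\CC)(1)$ of the algebraic classes
and of the image of $\HH^2(A)(1)$. As in~\cite{CP}, we compare $M$ with a
K3~surface. Its Hodge structure has $h^{1,-1}=1$ and contains no Hodge classes.
Noether's formula for the minimal model of $X_\CC$ gives $b_2\le18$, so $M$ has
dimension at most~$12$. The intersection form on $M$ has signature $(2,\dim M-2)$,
and hence $M$ embeds rationally in the K3~lattice. By the surjectivity of the
period map there is a projective K3~surface $X'$ whose transcendental Hodge
structure is that of~$M$. The motive of $X'$ is abelian, and Hodge classes on
abelian motives are motivated (th\'eor\`emes~7.1 and~0.6.2 of~\cite{An1}). So $M$
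is isomorphic to the transcendental motive of~$X'$.

After a finitely generated extension of~$K$, all these varieties and isomorphisms
are defined over~$K$. The motives $\HH^2(X)(1)$ and $\HH^2(A\times X')(1)$ then
agree up to trivial summands, and the main theorem of~\cite{Co1} gives the
Mumford--Tate conjecture for $\HH^2(X)(1)$. The full motive of $X$ generates the
same Tannakian category as the motives of $A$ and $X'$ together. The conjecture
holds for abelian surfaces (see~\cite{Co1}) and for K3~surfaces~\cite{Ta,An2}. If
it holds for two abelian motives, then it holds for their direct sum~\cite{Co2}.
This proves the second assertion.

By the second assertion, the Galois representations on the cohomology of $X$ are
semisimple, and the Tate classes in degree two are the $\QQ_\ell$-linear
combinations of Hodge classes. These are algebraic by the Lefschetz theorem on
$(1,1)$-classes. This proves the third assertion.\hfill$\square$

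\end{document}
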